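\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\title[Boundary regularity by barriers]{A barrier proof of boundary pointwise $C^{1,\alpha}$ regularity for parabolic $p$-Laplace type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary pointwise $C^{1,\alpha}$ estimate of Lee, Lian, Yun and Zhang for $u_t-|Du|^{\gamma+2-p}\Delta_pu=f$. It uses one doubling of variables, three explicit barriers and one iteration. For $\gamma\geq0$, and for every $\gamma>-1$ in cylindrical domains, we obtain the theorem as they state it. For $\gamma<0$ and moving boundaries, we show by an example that their statement is false. We prove it in that case under a sharp restriction on the motion of the boundary, and also under a growth condition on $u$ that is necessary for the conclusion.
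\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the behavior, at a lateral boundary point, of viscosity solutions to the Dirichlet problem
\begin{equation}\label{e.main}
\left\{\begin{aligned}
Pu&=f&&\mbox{in }\Omega\cap Q_1\\
u&=g&&\mbox{on }\partial_p\Omega\cap Q_1.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\mathbb R^{n+1}$ is a bounded domain with $(0,0)\in\partial_p\Omega$, and
\[
Pu\coloneqq u_t-\Tr\big(A(Du)D^2u\big),\qquad
A(\xi)\coloneqq|\xi|^\gamma\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
The exponents $\gamma>-1$ and $p>1$ are fixed. Constants determined by $n$, $p$, $\gamma$ are called universal.

The choice $\gamma=p-2$ gives the parabolic $p$-Laplace equation \cite{DiB93}, whose boundary H\"older gradient estimates go back to Chen and DiBenedetto \cite{CD89} and Lieberman \cite{Lie93}. For other $\gamma$ the equation has no divergence structure in general. Its interior $C^{1,\alpha}$ theory is due to Imbert, Jin and Silvestre \cite{IJS19} for $f\equiv0$, and to Attouchi, Parviainen and Ruosteenoja \cite{Att20,AP18,AR20} for bounded $f$.

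Boundary pointwise $C^{1,\alpha}$ regularity for \eqref{e.main} is the main result of Lee, Lian, Yun and Zhang \cite[Theorem 1.7]{LLYZ}. They first treat a flat boundary, by regularizing and differentiating the equation and running the scheme of \cite{IJS19}, with a separate argument in the nondegenerate regime. They then reach general boundaries by compactness. The proof uses the interior $C^{1,\alpha}$ theory, the Krylov--Safonov theory and two small perturbation theorems. Yun \cite{Yun25} follows the same route for fully nonlinear operators.

Our aim is to show that none of these tools is needed. Apart from the definition of viscosity solution, the only result we import into the proof is the Jensen--Ishii lemma.

We recall the pointwise smoothness classes of \cite{LLYZ}. In both definitions $0<\alpha\leq1$ and $\alpha(1+\gamma)\leq1$, and the subscript $\gamma$ is dropped when it is $0$.

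\begin{definition}
A function $g$ on a set $E$ belongs to $C^{1,\alpha}_\gamma(0,0)$ if, for some affine function $L(x)$ and some $K\geq0$,
\[
|g(x,t)-L(x)|\leq K\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{2-\alpha\gamma}}\big)\quad\mbox{in }E\cap Q_1.
\]
Its norm is the least possible value of $|L(0)|+|DL|+K$.
\end{definition}

\begin{definition}
We call $\partial_p\Omega$ \emph{$(\alpha,q)$-flat} with constant $K$ if, after a rotation in $x$,
\begin{equation}\label{e.flat}
Q_1\cap\big\{x_n>K(|x|^{1+\alpha}+|t|^q)\big\}\subset\Omega\cap Q_1\subset\big\{x_n\geq-K(|x|^{1+\alpha}+|t|^q)\big\}.
\end{equation}
For $q=(1+\alpha)/(2-\alpha\gamma)$ we write $\partial_p\Omega\cap Q_1\in C^{1,\alpha}_\gamma(0,0)$, and the norm is the least such $K$.
\end{definition}

Our main result is the following, where $\gamma^\pm=\max\{\pm\gamma,0\}$.

\begin{theorem}\label{t.main}
There is a universal $\bar\alpha$, with $0<\bar\alpha<\min\{\frac12,\frac1{2(1+\gamma)}\}$, such that the following holds for every $\alpha\in(0,\bar\alpha)$. Let $u\in C(\overline{\Omega\cap Q_1})$ solve \eqref{e.main} in the viscosity sense, where $f$ is continuous and bounded and
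\[
g\in C^{1,\alpha}_{\gamma^+}(0,0),\qquad\partial_p\Omega\cap Q_1\in C^{1,\alpha}_{\gamma^+}(0,0).
\]
If $\gamma<0$, assume also that one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\partial_p\Omega$ is $(\alpha,q)$-flat for some $q\geq\frac{1+\alpha}2$ with $q>\frac1{2+\gamma}$;
\item $|u(x,t)-u(0,0)|\leq K'(|x|+|t|^{1/2})$ in $\Omega\cap Q_1$ for some $K'$.
\end{enumerate}
Then there is an affine function $L(x)$ with $|DL|\leq C$ such that, in $\Omega\cap Q_1$,
\begin{equation}\label{e.concl}
|u(x,t)-L(x)|\leq
\begin{cases}
C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}2}\big)&\mbox{if }\gamma\geq0\\
C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{2-\alpha\gamma}}\big)&\mbox{if }\gamma<0.
\end{cases}
\end{equation}
The constant $C$ depends only on $n$, $p$, $\gamma$, $\alpha$, $\|u\|_{L^\infty}$, $\|f\|_{L^\infty}$, the norms of $g$ and $\partial_p\Omega$ and, if $\gamma<0$, the constants in \textup{(A)} or \textup{(B)}.
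\end{theorem}

\begin{remark}
Without the sentence containing (A) and (B), this is the statement of \cite[Theorem 1.7]{LLYZ}. Thus nothing is added when $\gamma\geq0$. Nothing is added either when $\Omega=U\times(-1,0]$, since \eqref{e.flat} then holds for every $q$ with the same $K$. In particular, the elliptic $p$-Laplace equation is covered for all $p>1$. Here, as in \cite{LLYZ}, $\bar\alpha$ is a small number produced by the proof, and we do not compare the two values. We also do not revisit the deduction of global estimates from the pointwise and interior ones.
\end{remark}

In the remaining case the statement in \cite{LLYZ} is false, so some extra hypothesis is unavoidable.

\begin{theorem}\label{t.ex}
Let $-1<\gamma<0$ and $\frac12<q<\frac1{2+\gamma}$. There exist $K>0$, $\beta\in(0,\frac12)$ and a viscosity solution $u\in C(\overline{\Omega\cap Q_1})$ of \eqref{e.main} such that
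\[
\Omega\cap Q_1=Q_1\cap\{x_n>-K|t|^q\},\qquad f\equiv0,\qquad g\equiv0\qquad\mbox{and}\qquad u(0,t)=|t|^\beta.
\]
\end{theorem}

\begin{remark}
Taking $q=(1+\alpha)/2$ contradicts \cite[Theorem 1.7]{LLYZ} for every $\gamma\in(-1,0)$ and every $0<\alpha<|\gamma|/(2+\gamma)$. With $p=2$ it also contradicts \cite[Theorem 1.3]{Yun25}. The gap in \cite{LLYZ} is the final normalization, which is written out only for $\gamma\geq0$. It multiplies the coefficient of $|t|^q$ in \eqref{e.flat} by $\rho^{1/2-(1+\gamma)q}$ with $\rho$ large, and for the $q$ above this makes the boundary less flat.

Theorem \ref{t.ex} shows that the number $1/(2+\gamma)$ in (A) cannot be lowered. Moreover, \eqref{e.concl} implies (B). Hence Theorem \ref{t.main} covers every solution for which the conclusion of \cite[Theorem 1.7]{LLYZ} is true.
\end{remark}

Let us describe the proof. We trap $u$ between two linear functions that agree on $\{x_n=0\}$ and reduce the angle between them. For uniformly elliptic and parabolic equations this is the classical argument of Krylov \cite{Kry83}, as simplified by Caffarelli; see Wang \cite{Wan92} for the pointwise parabolic version. In \cite[Section 4]{LLYZ} it is used only when the tangential slope is large, because Hopf's lemma fails at a plane of slope zero.

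Our observation is that \emph{Hopf's lemma is needed only at the steeper of the two planes}. The slope $\rho$ of that plane is at least half the difference of the two slopes. In the intrinsic cylinder $B_r\times(-\rho^{-\gamma}r^2,0]$ of \cite{DiB93}, the equation is therefore uniformly parabolic on small perturbations of that plane. If $u$ separates from the steeper plane at some point, we move this plane. If not, $u$ is close to it, and we move the other one. No distinction between degenerate and nondegenerate points arises. The steps are as follows.
\begin{enumerate}[label=(\roman*)]
\item (Section \ref{s.int}) An interior continuity estimate turns separation at a point into separation on a ball. It takes the place of the Harnack inequality.
\item (Section \ref{s.bdry}) Two barriers give the reduction of the angle. They are strict, so they tolerate small errors from $f$, $g$ and $\partial_p\Omega$, and no compactness argument is required.
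\item (Section \ref{s.iter}) Iteration gives Theorem \ref{t.main}.
\end{enumerate}
Theorem \ref{t.ex} is proved in Appendix \ref{s.ex}.

\begin{notation}
We write $x=(x',x_n)$, $Q_r(x,t)=B_r(x)\times(t-r^2,t]$, $Q_r=Q_r(0,0)$, $Q_r^\rho=B_r\times(-\rho^{-\gamma}r^2,0]$ and $\Omega_r=\Omega\cap Q_r$. The parabolic boundary $\partial_pE$ consists of the points $(x,t)\in\overline E$ for which no cylinder $B_r(x)\times(t-r^2,t)$ lies in $E$. All constants may depend on $n$, $p$, $\gamma$ without mention.
\end{notation}

\section{Interior continuity estimates}\label{s.int}
Subtracting a plane and rescaling leads to the operators
\[
P_{a,\nu}w\coloneqq w_t-\Tr\big(A(a+\nu Dw)D^2w\big),\qquad\mbox{where }|a|=1\mbox{ and }0<\nu\leq2.
\]
No constant in this section or the next depends on $a$ or $\nu$. We write $|P_{a,\nu}w|\leq\theta$ if $v=a\cdot x+\nu w$ is a viscosity solution of $Pv=\nu f$ with $|f|\leq\theta$. This condition is invariant under $(w,a)\mapsto(-w,-a)$.

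As in \cite{LLYZ}, solutions are understood in the sense of Ohnuma and Sato \cite{OS97}, or equivalently of Demengel \cite{Dem11}. We need only the following part of the definition. Fix an even integer $m>\max\{2,\frac{2+\gamma}{1+\gamma}\}$. Call a smooth function $\varphi$ \emph{admissible} at a point if $a+\nu D\varphi\neq0$ there, or if
\[
a\cdot x+\nu\varphi(x,t)\equiv K|x-z|^m+\chi(t)\quad\mbox{for some }K>0,\ z\mbox{ and }\chi.
\]
In the second case the second-order term of $P_{a,\nu}\varphi$ is $O(|x-z|^{(m-1)(1+\gamma)-1})$, and it is read as $0$ at $x=z$. \emph{If $|P_{a,\nu}w|\leq\theta$ and $w-\varphi$ has an interior local maximum at a point where $\varphi$ is admissible, then $P_{a,\nu}\varphi\leq\theta$ there.}

By a \emph{tube} we mean a set $\mathcal T=\{|x-\zeta(t)|\leq r,\ t'\leq t\leq t''\}$ with $\zeta$ affine.

\begin{lemma}[Comparison]\label{l.comp}
Let $w\in C(\overline\Omega)$ satisfy $|P_{a,\nu}w|\leq\theta$ in $\Omega$, and let $\mathcal T$ be a tube. If $\varphi$ is admissible and $P_{a,\nu}\varphi>\theta$ on $\mathcal T\cap\overline\Omega$, then the maximum of $w-\varphi$ over $\mathcal T\cap\overline\Omega$ is attained on $\partial_p\mathcal T\cup\partial_p\Omega$.
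\end{lemma}

\begin{proof}
Otherwise it is attained at a point $(x_0,t_0)$ with $B_r(x_0)\times(t_0-r^2,t_0)\subset\mathcal T\cap\Omega$ for some $r$. Add $|x-x_0|^m+(t-t_0)^2+\eta/(t_0-t)$ to $\varphi$. As $\eta\downarrow0$ we get interior maximum points tending to $(x_0,t_0)$, at which the new function is admissible. The last term has positive time derivative, so in the limit $P_{a,\nu}\varphi(x_0,t_0)\leq\theta$, a contradiction.
\end{proof}

We use the Jensen--Ishii lemma \cite[Theorem 3.2]{CIL92} in the following form, with $\mathbf x,\mathbf y\in\mathbb R^{n+1}$. If $w$ is continuous, $\Psi$ is $C^2$ and $w(\mathbf x)-w(\mathbf y)-\Psi(\mathbf x,\mathbf y)$ has an interior local maximum, then at that point there are symmetric matrices $\mathbf X,\mathbf Y$ with
\[
(D_{\mathbf x}\Psi,\mathbf X)\in\overline J^{2,+}w(\mathbf x),\qquad(-D_{\mathbf y}\Psi,\mathbf Y)\in\overline J^{2,-}w(\mathbf y),\qquad\operatorname{diag}(\mathbf X,-\mathbf Y)\leq D^2\Psi+I.
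\]

\begin{lemma}[H\"older estimate in space]\label{l.space}
Let $0<\varepsilon\leq1/2$, and let $w\in C(\overline{Q_\varepsilon})$ satisfy $|w|\leq2$ and $|P_{a,\nu}w|\leq1$ in $Q_\varepsilon$. Then
\[
|w(x,t)-w(z,t)|\leq C_\varepsilon|x-z|^{1/2}\quad\mbox{for all }(x,t),(z,t)\in\overline{Q_{\varepsilon/2}}.
\]
\end{lemma}

\begin{proof}
Let $N=16\varepsilon^{-4}$, let $K\geq1$ be large depending only on $\varepsilon$, and set
\[
\phi(r)=\min\big\{8K\sqrt r,\ 2K\sqrt r+12\nu K^2\big\}.
\]
The first branch is active for $\sqrt r\leq2\nu K$, where its slope is at least $2/\nu$. The second is active for $\sqrt r\geq2\nu K$, where its slope is at most $1/(2\nu)$. So the corner skips the slopes near $1/\nu$, at which the equation may degenerate.

Fix $(z,t_0)\in Q_{\varepsilon/2}$ with $t_0<0$, and $\eta>0$. By uniform continuity there is $j>0$ such that $w(x,t)-w(x,s)\leq\eta+j(t-s)^2$ in $\overline{Q_\varepsilon}$. We claim that for $x,y\in\overline{B_\varepsilon}$ and $t,s\in[-\varepsilon^2,0)$,
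\begin{equation}\label{e.claim}
\begin{aligned}
w(x,t)-w(y,s)\leq\Psi\coloneqq{}&\phi(|x-y|)+j(t-s)^2+\frac\eta{|t|}+\frac\eta{|s|}\\
&+N\big(|x-z|^2+|y-z|^2+(t-t_0)^2+(s-t_0)^2\big).
\end{aligned}
\end{equation}
The lemma follows on taking $y=z$, $t=s=t_0$ and $\eta\to0$.

If \eqref{e.claim} fails, then $w(x,t)-w(y,s)-\Psi$ has a positive maximum. It is interior by the choice of $N$, and $r\coloneqq|x-y|\in(0,1]$ by the choice of $j$. Replace $\phi$ by a branch that is active at $r$. The maximum persists, and $\Psi$ is now smooth near it. Put $k=\phi'(r)\geq K$, $b=(x-y)/r$ and $\xi=a+\nu kb$. Since $\nu k\notin(\frac12,2)$,
\begin{equation}\label{e.xi}
\tfrac12\max\{1,\nu k\}\leq|\xi|\leq3k.
\end{equation}
Hence $\xi_1=a+\nu D_x\Psi$ and $\xi_2=a-\nu D_y\Psi$ satisfy
\begin{equation}\label{e.close}
|\xi_i-\xi|\leq2N\nu\leq4N|\xi|/K,
\end{equation}
and in particular they are nonzero. Let $X,Y$ be the spatial blocks of the matrices in the Jensen--Ishii lemma. The two viscosity inequalities give
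\begin{equation}\label{e.visc}
-N-2\leq\Psi_t+\Psi_s-2\leq\Tr(A(\xi_1)X)-\Tr(A(\xi_2)Y).
\end{equation}
Since $\phi''(r)=-k/(2r)$, for all $v_1,v_2\in\mathbb R^n$ we have
\begin{equation}\label{e.matrix}
Xv_1\cdot v_1-Yv_2\cdot v_2\leq\frac kr\Big(|v_1-v_2|^2-\frac32\big(b\cdot(v_1-v_2)\big)^2\Big)+3N(|v_1|^2+|v_2|^2).
\end{equation}

Let $\lambda=\frac12\min\{1,p-1\}$. By \eqref{e.close}, both matrices $|\xi|^{-\gamma}A(\xi_i)=A(\xi_i/|\xi|)$ are within $O(N/K)$ of $A(\xi/|\xi|)\geq2\lambda I$. For large $K$ we can therefore write
\[
|\xi|^{-\gamma}A(\xi_i)=\lambda\,b\otimes b+S_i^2,\qquad S_i=S_i^T>0,\qquad\Tr\big((S_1-S_2)^2\big)\leq\lambda.
\]
Sum \eqref{e.matrix} over the pairs $(v_1,v_2)=(\sqrt\lambda\,b,-\sqrt\lambda\,b)$ and $(S_1e_l,S_2e_l)$, $1\leq l\leq n$. With a universal $C$, and for large $K$, this gives
\[
\Tr(A(\xi_1)X)-\Tr(A(\xi_2)Y)\leq|\xi|^\gamma\Big(\frac kr(-2\lambda+\lambda)+CN\Big)\leq-\frac\lambda2|\xi|^\gamma k.
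\]
By \eqref{e.xi}, $|\xi|^\gamma k\geq\min\{2^{-\gamma}K,3^\gamma K^{1+\gamma}\}$. As $\gamma>-1$, this contradicts \eqref{e.visc} for large $K$.
\end{proof}

\begin{lemma}[From a point to an earlier ball]\label{l.time}
For $w$ as in Lemma \ref{l.space}, there is $s\in(0,\varepsilon/2]$, depending only on $\varepsilon$, such that
\[
w(x,-s^2)\geq w(0,0)-\varepsilon\quad\mbox{for all }|x|\leq s.
\]
\end{lemma}

\begin{proof}
Choose $K_1$ and then $K_2$, depending only on $\varepsilon$, such that $K_1(\varepsilon/2)^m\geq4$ and
\[
C_\varepsilon r^{1/2}\leq\varepsilon/4+K_1r^m,\qquad2mK_1r+K_1r^m\leq\varepsilon/4+K_2r^m\qquad\mbox{for all }r\geq0.
\]
On $\overline{B_{\varepsilon/2}}$ define
\[
\psi(x)=\begin{cases}
K_1|x|^m&\mbox{if }\nu\leq1/(2mK_1)\\
\varepsilon/4+K_2|x|^m-a\cdot x/\nu&\mbox{otherwise.}
\end{cases}
\]
Then $\psi\geq K_1|x|^m$ and $\psi(0)\leq\varepsilon/4$. In the first case $\frac12\leq|a+\nu D\psi|\leq\frac32$. In the second, $a\cdot x+\nu\psi=\nu K_2|x|^m+\nu\varepsilon/4$ and $\nu$ is bounded below. In both cases $\psi$ is admissible and $|P_{a,\nu}\psi|\leq C'_\varepsilon$.

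For $0<s\leq\varepsilon/2$ consider
\[
\varphi(x,t)=w(0,-s^2)+\varepsilon/4+\psi(x)+(C'_\varepsilon+2)(t+s^2)\quad\mbox{on }\mathcal T=\overline{B_{\varepsilon/2}}\times[-s^2,0].
\]
We have $P_{a,\nu}\varphi>1$. Also $w\leq\varphi$ on the bottom of $\mathcal T$ by Lemma \ref{l.space}, and on its side because $|w|\leq2$. Lemma \ref{l.comp} gives $w(0,0)\leq\varphi(0,0)$, so for $|x|\leq s$,
\[
w(0,0)\leq w(x,-s^2)+C_\varepsilon s^{1/2}+\varepsilon/2+(C'_\varepsilon+2)s^2.
\]
It remains to take $s$ small.
\end{proof}

\begin{remark}
Lemma \ref{l.space} uses the method of Ishii and Lions \cite{IL90}, with test vectors chosen as in coupling by reflection \cite{LR86}. Estimates that are uniform under a shift of the gradient appear in \cite{IS13} and \cite[Section 2]{LLYZ}, where large and small shifts are treated separately. The corner of $\phi$ handles both at once. The barrier in Lemma \ref{l.time} is of a standard type; compare \cite[Lemma 3.1]{IJS19}.
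\end{remark}

\section{Boundary estimates in almost flat domains}\label{s.bdry}
In this section $0<\theta<1$, and $w\in C(\overline{\Omega_1})$ and $\Omega$ satisfy
\begin{equation}\label{e.model}
\begin{gathered}
|P_{a,\nu}w|\leq\theta\ \mbox{ in }\Omega_1,\qquad|w|\leq\theta\ \mbox{ on }\partial_p\Omega\cap Q_1,\\
Q_1\cap\{x_n>\theta\}\subset\Omega_1\subset\{x_n\geq-\theta\}.
\end{gathered}
\end{equation}
We put $d=x_n+\theta$, so that $0\leq d\leq2$ on $\overline{\Omega_1}$.

The first lemma trades a small additive error for a small error in the slope.

\begin{lemma}\label{l.slope}
For each $\kappa\in(0,1]$ there is $\delta_\kappa\in(0,1/32]$ with the following property. Let $\theta\leq\delta_\kappa$, $b\in\{0,1\}$ and $\frac18\leq R\leq\frac12$. If $w\leq bx_n+\delta_\kappa$ in $\Omega_{2R}$, then
\[
w\leq(b+\kappa)d+\theta\quad\mbox{in }\Omega_R.
\]
\end{lemma}

\begin{proof}
We can choose $b'\in\{b+\kappa/2,\,b+\kappa\}$ with $|a+\nu b'e_n|\geq\kappa/16$. Indeed, if $\nu\leq1/4$ both choices work, and otherwise the two vectors are at least $\kappa/8$ apart. Let $0<\lambda\leq\Lambda$ bound the eigenvalues of $A(\xi)$ for $\kappa/32\leq|\xi|\leq6$, and set
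\[
N=\frac{1+n\Lambda}\lambda,\qquad\eta=\frac\kappa{256(N+1)},\qquad\delta_\kappa=2^{-10}\eta.
\]
Given $(z,t_0)\in\Omega_R$, let $\mathcal T=\overline{B_{3R/2}}\times[-(3R/2)^2,t_0]$ and
\[
\varphi=\theta+b'd+\eta\big(|x'-z'|^2+t_0-t-Nd^2\big).
\]
On $\mathcal T\cap\overline{\Omega_1}$ we have $\nu|D\varphi-b'e_n|\leq8\eta(N+1)=\kappa/32$. Hence $\kappa/32\leq|a+\nu D\varphi|\leq6$ and
\[
P_{a,\nu}\varphi\geq\eta(-1-2n\Lambda+2N\lambda)=\eta>\theta.
\]
Since $\eta(N+1)d^2\leq\kappa d/2$, we also have
\[
\varphi\geq\theta+bd+\eta\big(|x-(z',-\theta)|^2+t_0-t\big).
\]
Thus $\varphi\geq\theta\geq w$ on $\partial_p\Omega$. On $\partial_p\mathcal T$ the last bracket is at least $(R/2-\theta)^2\geq2^{-10}$, so $\varphi\geq bx_n+\delta_\kappa\geq w$. By Lemma \ref{l.comp}, $w(z,t_0)\leq\varphi(z,t_0)\leq\theta+(b+\kappa)(z_n+\theta)$.
\end{proof}

The next lemma is applied at the plane $w=0$, which has slope $|a|=1$ in terms of $a\cdot x+\nu w$. It is important that its constants do not depend on $\kappa$.

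\begin{lemma}[Hopf lemma]\label{l.hopf}
For each $\varepsilon\in(0,1/4]$ there are $s,c\in(0,\varepsilon/8]$ with the following property. Let $\theta\leq c$ and $0\leq\kappa\leq1/8$. Suppose that $|w|\leq2$ and $w\geq-\kappa d-\theta$ in $\Omega_{1/2}$, and that $w(y,t_1)\geq\varepsilon$ at some $(y,t_1)\in\Omega_{1/4}$ with $y_n\geq\varepsilon/2$. Then
\[
w\geq(c-\kappa)d-2\theta\quad\mbox{in }\Omega_{s/2}.
\]
\end{lemma}

\begin{proof}
As $\theta\leq\varepsilon/8$, we can apply Lemma \ref{l.time} in $Q_{\varepsilon/4}(y,t_1)\subset\Omega_{1/2}$. It gives $s=s(\varepsilon)\leq\varepsilon/8$ such that
\[
w(\cdot,t_2)\geq\varepsilon/2\ \mbox{ on }\overline{B_s(y)},\qquad\mbox{where }t_2=t_1-s^2.
\]
Fix $(z,t_0)\in\Omega_{s/2}$. If $z_n\leq\theta$, then $cd\leq\theta$ at this point and there is nothing to prove. So let $z_n>\theta$. We slide the ball to the boundary. Let $\zeta$ be affine with $\zeta(t_2)=y$ and $\zeta(t_0)=(z',\theta+s)$. Since $t_0-t_2\geq3s^2/4$, its speed is at most $s^{-2}$. Put
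\[
h=s^2-|x-\zeta(t)|^2,\qquad\mathcal T=\{h\geq0,\ t_2\leq t\leq t_0\}.
\]
By convexity $\mathcal T\subset Q_{1/2}\cap\{x_n\geq\theta\}$, and $\mathcal T$ can meet $\partial_p\Omega$ only where $h=0$.

Let $0<\lambda\leq\Lambda$ bound the eigenvalues of $A(\xi)$ for $\frac12\leq|\xi|\leq\frac32$, and set
\[
C_0=\frac2s+2n\Lambda,\quad M=\frac{C_0+1}{8\lambda s^2},\quad N=2MC_0+8\lambda M,\quad\eta=\frac\varepsilon{2(1+2M)},\quad c=\eta se^{-N}.
\]
Consider
\[
\varphi=-\kappa d-\theta+\eta e^{-N(t-t_2)}(h+Mh^2).
\]
In $\mathcal T$ we have $|D\varphi|\leq\kappa+\eta(1+2M)\leq1/4$, so $\frac12\leq|a+\nu D\varphi|\leq\frac32$. Using $h_t\leq2/s$, $D^2h=-2I$ and $|Dh|^2=4(s^2-h)$, we find
\[
P_{a,\nu}\varphi\leq\eta e^{-N(t-t_2)}\big(-Nh+C_0(1+2Mh)-8\lambda M(s^2-h)\big)=-\eta e^{-N(t-t_2)}<-\theta.
\]
On the side of $\mathcal T$ we have $\varphi=-\kappa d-\theta\leq w$, and on its bottom $\varphi\leq\varepsilon/2\leq w$. Lemma \ref{l.comp}, applied to $-w$, gives $w\geq\varphi$ in $\mathcal T$. At $(z,t_0)$,
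\[
h=(z_n-\theta)\big(2s-(z_n-\theta)\big)\geq s(d-2\theta),
\]
and therefore $w\geq-\kappa d-\theta+c(d-2\theta)\geq(c-\kappa)d-2\theta$ there.
\end{proof}

\begin{remark}
Barriers on slanted cylinders are classical in proofs of Nirenberg's strong maximum principle \cite{Nir53}. A Hopf barrier built on a plane of nonzero slope is also used in \cite[Lemma 5.2]{LLYZ}, following \cite[Lemma 1.2]{Lie93}, as one step in an estimate for the differentiated equation.
\end{remark}

We can now reduce the angle between the planes $w=0$ and $w=x_n$.

\begin{lemma}[Reduction of the angle]\label{l.key}
There are universal constants $\kappa,\delta,\tau\in(0,1/16]$ with the following property. If $\theta\leq\delta$ and
\[
-\delta\leq w\leq x_n+\delta\quad\mbox{in }\Omega_1,
\]
then there is $b\in\{-\kappa,3\kappa\}$ such that, for every $\mu\in[1-\kappa,1]$,
\[
bx_n-4\theta\leq w\leq(b+\mu)x_n+4\theta\quad\mbox{in }\Omega_\tau.
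\]
\end{lemma}

\begin{proof}
Take $\varepsilon=\delta_{1/4}$ from Lemma \ref{l.slope}, and then $s,c$ from Lemma \ref{l.hopf}. Set $\kappa=c/4$, $\delta=\min\{\delta_\kappa,c\}$ and $\tau=s/2$. Lemma \ref{l.slope}, applied to $-w$ and to $w$, gives
\[
-\kappa d-\theta\leq w\leq(1+\kappa)d+\theta\quad\mbox{in }\Omega_{1/2}.
\]

\noindent\textbf{Case 1:} $w\leq\varepsilon$ in $\Omega_{1/4}$. By Lemma \ref{l.slope} and the choice of $\varepsilon$, we have $w\leq d/4+\theta$ in $\Omega_{1/8}$. We take $b=-\kappa$.

\noindent\textbf{Case 2:} $w(y,t_1)>\varepsilon$ at some point of $\Omega_{1/4}$. Then $y_n\geq\varepsilon-\delta\geq\varepsilon/2$, and Lemma \ref{l.hopf} gives $w\geq3\kappa d-2\theta$ in $\Omega_\tau$. We take $b=3\kappa$.

Since $d\geq0$, in both cases $bd-2\theta\leq w\leq(b+\mu)d+\theta$ in $\Omega_\tau$. Now substitute $d=x_n+\theta$.
\end{proof}

\section{Boundary \texorpdfstring{$C^{1,\alpha}$}{C1,a} regularity in general domains}\label{s.iter}
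Let $\kappa,\delta,\tau$ be as in Lemma \ref{l.key} and put $\sigma=2^{-|\gamma|/2}\tau$. Fix a positive $\bar\alpha<\min\{\frac12,\frac1{2(1+\gamma)}\}$ with $\sigma^{\bar\alpha}\geq1-\kappa$. For $0<\alpha<\bar\alpha$ set
\[
\mu=\sigma^\alpha\in[1-\kappa,1),\qquad\theta=\frac{\delta\sigma\mu}8,\qquad C_1=\frac2{1-\mu},\qquad q_0=\frac{1+\alpha}{2-\alpha\gamma^+}\in\Big(\frac12,1\Big).
\]
Throughout this section $u$ solves \eqref{e.main} with data as in Theorem \ref{t.main}, and \eqref{e.flat} holds with some $q\geq q_0$. After subtracting $u(0,0)$, we have a vector $\xi_0$ and a constant $H\geq1$, controlled by the norms of $u$, $f$, $g$, such that $|u|,|f|,|\xi_0|\leq H$ and
\begin{equation}\label{e.data}
|u-\xi_0\cdot x|\leq H(|x|^{1+\alpha}+|t|^{q_0})\quad\mbox{on }\partial_p\Omega\cap Q_1.
\end{equation}

We first show that one good cylinder is enough.

\begin{lemma}\label{l.iter}
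Suppose that $0<r_0\leq1$, $\omega_0\geq H$ and $T\coloneqq C_1\omega_0^{-\gamma}r_0^2\leq1$ satisfy
\begin{gather}
|u-\xi_0\cdot x|\leq\tfrac12\delta\omega_0r_0\quad\mbox{in }\Omega\cap\big(B_{r_0}\times(-T,0]\big),\label{e.s1}\\
H(r_0^{1+\alpha}+T^{q_0})\leq\theta\omega_0r_0,\label{e.s2}\\
C_1K(r_0^{1+\alpha}+T^q)\leq\theta r_0.\label{e.s3}
\end{gather}
Then \eqref{e.concl} holds with $|DL|\leq C$, where $C$ depends only on $\alpha$, $H$, $r_0$ and $\omega_0$.
\end{lemma}

\begin{proof}
Let $r_k=\sigma^kr_0$ and $\omega_k=\mu^k\omega_0$. We construct vectors $\xi_k$, with $\xi_{k+1}-\xi_k$ parallel to $e_n$ and of length at most $\omega_k$, such that
\begin{equation}\label{e.trap}
|u-\xi_k\cdot x|\leq\omega_k(x_n+\delta r_k)\quad\mbox{in }\Omega\cap Q_{r_k}^{\rho_k},
\end{equation}
where
\[
\xi_k^\pm\coloneqq\xi_k\pm\omega_ke_n\qquad\mbox{and}\qquad\rho_k\coloneqq\max\{|\xi_k^+|,|\xi_k^-|\}.
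\]

\noindent\textbf{Step 1: the size of the data.} Once $\xi_0,\dots,\xi_k$ are chosen, we have $|\xi_k^\pm-\xi_0|\leq\omega_0/(1-\mu)$, and hence $\omega_k\leq\rho_k\leq C_1\omega_0$. So the height $T_k=\rho_k^{-\gamma}r_k^2$ of the cylinder satisfies
\begin{equation}\label{e.height}
C_1^{-1-\gamma^+}T\sigma^{k(2+\alpha\gamma^-)}\leq T_k\leq T\sigma^{k(2-\alpha\gamma^+)}.
\end{equation}
By the upper bound, \eqref{e.s2} and \eqref{e.s3},
\begin{equation}\label{e.small}
H(r_k^{1+\alpha}+T_k^{q_0})\leq\theta\omega_kr_k\qquad\mbox{and}\qquad C_1K(r_k^{1+\alpha}+T_k^q)\leq\theta\mu^kr_k.
\end{equation}
In particular $x_n\geq-\theta r_0\geq-\delta r_0/2$ in $\Omega\cap Q^{\rho_0}_{r_0}$, so \eqref{e.s1} gives \eqref{e.trap} for $k=0$. Moreover, $\xi_k^\pm-\xi_0$ is parallel to $e_n$, so \eqref{e.flat}, \eqref{e.data} and \eqref{e.small} give
\begin{equation}\label{e.bv}
|u-\xi_k^\pm\cdot x|\leq\theta\omega_kr_k+C_1\omega_0|x_n|\leq2\theta\omega_kr_k\quad\mbox{on }\partial_p\Omega\cap Q_{r_k}^{\rho_k}.
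\end{equation}

\noindent\textbf{Step 2: the induction.} Assume \eqref{e.trap} for $k$. Changing the signs of $u$ and of all $\xi_i$ during this step if necessary, we may suppose that $\rho_k=|\xi_k^-|$. Let
\[
\tilde x=\frac x{r_k},\qquad\tilde t=\frac t{T_k},\qquad w(\tilde x,\tilde t)=\frac{u(x,t)-\xi_k^-\cdot x}{2\omega_kr_k},\qquad a=\frac{\xi_k^-}{\rho_k},\qquad\nu=\frac{2\omega_k}{\rho_k}.
\]
Then $|a|=1$, $0<\nu\leq2$ and $a\cdot\tilde x+\nu w=u/(\rho_kr_k)$. Since $T_k\leq T_k^{q_0}$, \eqref{e.small} yields
\[
|P_{a,\nu}w|\leq\frac{HT_k}{2\omega_kr_k}\leq\theta.
\]
The other conditions in \eqref{e.model} hold in the rescaled domain by \eqref{e.small} and \eqref{e.bv}, and $-\delta\leq w\leq\tilde x_n+\delta$ by \eqref{e.trap}. Take $b$ from Lemma \ref{l.key} and put $\xi_{k+1}=\xi_k+(2b+\mu-1)\omega_ke_n$. In terms of $u$, that lemma says
\[
|u-\xi_{k+1}\cdot x|\leq\mu\omega_kx_n+8\theta\omega_kr_k=\omega_{k+1}(x_n+\delta r_{k+1})\quad\mbox{in }\Omega\cap Q_{\tau r_k}^{\rho_k}.
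\]
Both $|\xi_{k+1}-\xi_k|$ and $|\xi_{k+1}^\pm-\xi_k^\pm|$ are at most $8\kappa\omega_k\leq\omega_k/2$. Hence $\frac12\leq\rho_{k+1}/\rho_k\leq2$, and $T_{k+1}\leq2^{|\gamma|}\sigma^2T_k=\tau^2T_k$. Thus $Q_{r_{k+1}}^{\rho_{k+1}}\subset Q_{\tau r_k}^{\rho_k}$, which proves \eqref{e.trap} for $k+1$.

\noindent\textbf{Step 3: the conclusion.} The vectors $\xi_k$ converge to some $\xi$ with $|\xi-\xi_k|\leq C_1\omega_k$. Let $L(x)=\xi\cdot x$. By \eqref{e.trap},
\[
|u-L|\leq C\sigma^{k(1+\alpha)}\quad\mbox{in }\Omega\cap Q_{r_k}^{\rho_k}.
\]
Given $(x,t)\in\Omega_1\setminus\{(0,0)\}$, let $k$ be the first index with $(x,t)\notin Q_{r_k}^{\rho_k}$. Then $|x|\geq r_k$ or $|t|\geq T_k$. We use the last estimate for $k-1$ (or $|u|\leq H$ if $k=0$) and then the lower bound in \eqref{e.height}, and obtain
\[
|u(x,t)-L(x)|\leq C\sigma^{k(1+\alpha)}\leq C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{2+\alpha\gamma^-}}\big).
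\]
This is \eqref{e.concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
It remains to choose $r_0$ and $\omega_0$ in Lemma \ref{l.iter}.

\noindent\textbf{Case 1:} $\gamma\geq0$, or (A) holds. If $\gamma\geq0$ we take $q=q_0>1/2$, so in either situation $q(2+\gamma)>1$. Let $\omega_0=4H/(\delta r_0)$. Then \eqref{e.s1} holds because $|u-\xi_0\cdot x|\leq2H$, and $T$ is a fixed multiple of $r_0^{2+\gamma}$. As $r_0\to0$, the left side of \eqref{e.s2} tends to $0$ while its right side is constant, and the left side of \eqref{e.s3} is $o(r_0)$. So a small $r_0$ works.

\noindent\textbf{Case 2:} $\gamma<0$ and (B) holds. Take $q=q_0=(1+\alpha)/2$. The left side of \eqref{e.s1} is at most
\[
\big(H+K'+K'C_1^{1/2}\omega_0^{|\gamma|/2}\big)r_0.
\]
Since $|\gamma|/2<1$, we can fix $\omega_0\geq H$, independent of $r_0$, such that \eqref{e.s1} holds. Now $T$ is a fixed multiple of $r_0^2$, so the left sides of \eqref{e.s2} and \eqref{e.s3} are $O(r_0^{1+\alpha})$. Again a small $r_0$ works.

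In both cases $r_0$ and $\omega_0$ depend only on the quantities listed in the theorem.
\end{proof}

\begin{remark}
In Case 1, the inequality $q(2+\gamma)>1$ serves only to verify \eqref{e.s3}. Hence, for $\gamma<0$, conditions (A) and (B) can also be replaced by smallness of the $C^{1,\alpha}(0,0)$ norm of $\partial_p\Omega$ in terms of $\alpha$ and $H$. This is the setting of the normalized statement \cite[Lemma 7.6]{LLYZ}.
\end{remark}

\appendix
\section{A counterexample for \texorpdfstring{$\gamma<0$}{gamma<0}}\label{s.ex}
The example was suggested by the Petrovski\u\i\ criterion of Bj\"orn, Bj\"orn and Gianazza \cite{BBG17}. They show that the tip of $\{|x|<K(-t)^q\}$ is an irregular boundary point for the parabolic $p$-Laplace equation if $1<p<2$ and $q<1/p$. We need a solution that is continuous at the origin, and we find it in self-similar form.

\begin{proof}[Proof of Theorem \ref{t.ex}]
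Let
\[
\beta=q-\frac{2q-1}{|\gamma|}=\frac{1-(2+\gamma)q}{|\gamma|},\qquad\mbox{so that}\qquad0<\beta<1-q<\frac12<q.
\]
For $t<0$ we look for $u=|t|^\beta F(y)$, where $y=x_n/|t|^q$ and $F'>0$. Since $\gamma(\beta-q)=2q-1$, the equation $Pu=0$ becomes
\[
W'=Z,\qquad\mbox{where}\quad W\coloneqq\frac{p-1}{1+\gamma}|F'|^\gamma F'\quad\mbox{and}\quad Z\coloneqq qyF'-\beta F.
\]
As $0<1+\gamma<1$, $F'$ is a $C^1$ function of $W$, so this is a $C^1$ first-order system for $(F,W)$. We solve it with $F(0)=1$ and $F'(0)=s>0$.

\noindent\textbf{Step 1: $y\geq0$.} Initially $W>0>Z$. While this persists, $F$ is increasing and concave, so the solution cannot blow up. At the first point where it fails, exactly one of the following happens:
\begin{enumerate}[label=(\roman*)]
\item $W=0$, and then $W'=Z=-\beta F<0$;
\item $Z=0<W$, and then $F''=0$ and $Z'=(q-\beta)F'>0$.
\end{enumerate}
Both crossings are transversal. Hence the values of $s$ leading to (i) and to (ii) form two disjoint open sets.

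If $s$ is small, then before any crossing $W'=Z\leq qs-\beta\leq-\beta/2$ on $[0,1]$, while $W(0)<\beta/2$. So (i) occurs. If $s$ is large, let $\ell=2\beta/(q-\beta)$. On $[0,\ell/s]$ and before any crossing we have $F\leq1+\ell$ and $|W'|\leq\beta(1+\ell)$. Hence $F'=s(1+o(1))$ as $s\to\infty$, and (i) does not occur on this interval. If (ii) did not occur there either, we would have
\[
Z(\ell/s)\geq q\ell(1+o(1))-\beta(1+\ell)=\beta+o(1)>0,
\]
which is absurd. Thus both sets are nonempty. Since $(0,\infty)$ is connected, some $s$ lies in neither, and we fix it. Then $W>0>Z$ on $[0,\infty)$. Because $(y^{-\beta/q}F)'=y^{-1-\beta/q}Z/q$, the function $y^{-\beta/q}F$ decreases to a limit $c\geq0$ as $y\to\infty$.

\noindent\textbf{Step 2: $y\leq0$.} As long as $F>0$ and $W>0$ we have $W'=Z<0$, so $W$ grows as $y$ decreases. Therefore, while $F>0$, we have $F'\geq s$, $|y|\leq1/s$ and
\[
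W(y)-W(0)=\int_y^0\big(q|z|F'(z)+\beta F(z)\big)\,dz\leq\frac{q+\beta}s.
\]
So the solution continues until $F$ vanishes, at some $y=-K<0$.

\noindent\textbf{Step 3: the solution.} Let $\Omega=\{x_n>-K|t|^q\}\cap(B_2\times(-2,2))$. For $t<0$, $u$ is a smooth solution with $Du\neq0$. It vanishes on $\{x_n=-K|t|^q\}$, and $u(0,t)=|t|^\beta$. By the monotonicity of $F$ and of $y^{-\beta/q}F$,
\[
0\leq u\leq F(1)\max\big\{|t|^\beta,|x_n|^{\beta/q}\big\},
\]
and $u\to c\,x_n^{\beta/q}$ as $t\uparrow0$, locally uniformly in $\{x_n>0\}$. Hence $u$ extends continuously to $\overline{\Omega\cap Q_1}$, with $u=0$ on $\partial_p\Omega\cap Q_1$. The viscosity inequalities pass to the top $t=0$ by the usual penalization, as in the proof of Lemma \ref{l.comp}.
\end{proof}

\end{document}
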